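\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\title[Area bounds for minimal surfaces in a slab]
{Mean-width convexity and area bounds\\ for minimal surfaces in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein and Breiner conjectured that the marginally stable catenoid has
the least area among all minimal surfaces spanning a slab of $\R^3$. In a
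slab of width two, this area is $A_0=17.16\ldots$. We prove the
conjecture, with uniqueness and in every codimension, for surfaces whose
sections in the middle third of the slab are weakly connected. Nothing is
assumed about the genus, the number of boundary components, or the
sections in the outer thirds. For all spanning minimal surfaces in
$\R^3$, with no assumption on the sections, we prove that the area exceeds
$0.96\,A_0$. This bound comes from a sharp convexity inequality for the
mean widths of the trimmed bodies of the sections, which replaces the
Osserman--Schiffer inequality in arbitrary topology. We do not prove the
conjecture in full generality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background and the least-area problem}

Let $m\ge2$ and consider the slab $\R^m\times(-1,1)$; other widths are
obtained by scaling. A \emph{spanning minimal surface} is a minimal
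immersion
\[
 X=(x,t):\Sigma\longrightarrow\R^m\times(-1,1)
\]
of a nonempty surface without boundary such that the height
$t:\Sigma\to(-1,1)$ is proper. The interior of a compact minimal surface
whose components all have boundary on both faces of the slab, and nowhere
else, is an example. The area $|\Sigma|$ is counted with multiplicity.

The basic examples are the catenoids
\[
 C_k:\quad (t,s)\longmapsto
 \Bigl(\frac{\cosh kt}{k}\cos ks,\ \frac{\cosh kt}{k}\sin ks,\ t\Bigr),
 \qquad k>0,
\]
whose areas are
\begin{equation}\label{eq:Ak}
 \mathcal A(k)=\frac{2\pi}{k}\int_{-1}^1\cosh^2kt\,dt
 =\frac{2\pi}{k}\Bigl(1+\frac{\sinh2k}{2k}\Bigr).
\end{equation}
Since $\mathcal A'(k)=4\pi k^{-3}\sinh k\,(k\sinh k-\cosh k)$, the
smallest area occurs only at the root $k_0=1.1996\ldots$ of $k\tanh k=1$.
The catenoid $C_{k_0}$ is the marginally stable one. We put
\[
 A_0=\mathcal A(k_0)\le\mathcal A(1.2)<17.17.
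\]

Bernstein and Breiner \cite{BB} proved that $C_{k_0}$ has least area among
minimal annuli spanning the slab in $\R^3$. They proposed that the
topological restriction can be removed; see also \cite{CD}.

\begin{conjecture}[Bernstein--Breiner]\label{conj}
Every spanning minimal surface in $\R^2\times(-1,1)$ has area at least
$A_0$.
\end{conjecture}

The proof in \cite{BB} rests on a theorem of Osserman and Schiffer
\cite{OS}: on a minimal annulus in $\R^3$, the length $L(t)$ of the section
at height $t$ satisfies $L''\ge(2\pi/F)^2L$, where $F$ is the vertical
flux. This cannot extend to other topological types, because $L$ has an
upward cusp at the height of a saddle. Choe and Daniel \cite{CD} allowed
handles and further boundary components for orientable surfaces in
$\R^3$, provided that the horizontal intersection curves all have the same
orientation. Matinpour \cite{M} studied immersed annuli according to their
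winding number. For unrestricted surfaces, the only earlier lower bound
known to us is $|\Sigma|\ge\pi$, from the monotonicity formula.

Our method comes from the work of Zhong and Kalaj \cite{ZK} on harmonic
self-maps of the ball. They estimate the mean width of a trimmed body by
computing its support function with the bathtub principle and then
exchanging the average over directions with the average over points. We
apply this idea to the sections of a minimal surface. It involves neither
the Weierstrass representation nor the rotation indices of the sections.

\subsection{A convexity principle for trimmed bodies}

For a regular value $\tau$ of the height, let $\Gamma_\tau=\{t=\tau\}$,
let $d\ell$ be arclength on $\Gamma_\tau$, and put
\[
 L(\tau)=\int_{\Gamma_\tau}d\ell,\qquad
 F=\int_{\Gamma_\tau}|\nabla t|\,d\ell,\qquad
 d\mu_\tau=\frac{|\nabla t|\,d\ell}{F}.
\]
The flux $F$ does not depend on $\tau$, since $t$ is harmonic. For
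$0\le\alpha\le1$, the trimmed body of the section is the convex set
\[
 \mathcal Z_\alpha(\tau)=
 \Bigl\{\int_{\Gamma_\tau}\chi\,x\,d\mu_\tau:\ 0\le\chi\le1,\
 \int_{\Gamma_\tau}\chi\,d\mu_\tau=\alpha\Bigr\}\subset\R^m .
\]
These are the zonoid regions of Koshevoy and Mosler \cite{KM}, in the
normalization of \cite{ZK}. Let $w$ be mean width, equal to $2$ on the
unit ball, and define
\[
 W(\tau)=\int_0^1w\bigl(\mathcal Z_\alpha(\tau)\bigr)\,d\alpha .
\]

\begin{theorem}[Sharp mean-width convexity]\label{thm:convex}
For every spanning minimal surface in $\R^2\times(-1,1)$, the function $W$
extends to a convex function on $(-1,1)$, and
\begin{equation}\label{eq:convex}
 W''\ge\frac{8}{\pi F^2}\,L
\end{equation}
in the sense of distributions. Equality holds for every catenoid $C_k$.
\end{theorem}

\subsection{Area bounds}

Theorem~\ref{thm:convex} gives Conjecture~\ref{conj} up to an error of
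less than four percent.

\begin{theorem}[Area bound in arbitrary topology]\label{thm:general}
Every spanning minimal surface in $\R^2\times(-1,1)$ satisfies
\[
 |\Sigma|>16.5>0.96\,A_0 .
\]
\end{theorem}

For the exact constant we use a notion of Li, Schoen and Yau \cite{LSY}. A
section $\Gamma_\tau$ is \emph{weakly connected} if there is an
orthonormal basis $e_1,\dots,e_m$ of $\R^m$ such that each function
$\langle x,e_j\rangle$ maps $\Gamma_\tau$ onto an interval. The basis may
depend on $\tau$. A section with connected image is weakly connected. So
is a planar section in which one curve encloses all the others, and so is
a pair of equal planar circles whose centers are at most $2\sqrt2$ radii
apart.

\begin{theorem}[Sharp area bound]\label{thm:sharp}
Let $m\ge2$, and let $\Sigma$ be a spanning minimal surface in
$\R^m\times(-1,1)$ with flux $F$. Suppose that $\Gamma_\tau$ is weakly
connected for almost every $\tau\in(-\frac13,\frac13)$. Then
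\[
 |\Sigma|\ge\mathcal A(2\pi/F)\ge A_0 .
\]
The first inequality is an equality only if $\Sigma$ is the catenoid
$C_{2\pi/F}$, up to an isometry of $\R^m$. In particular, $|\Sigma|=A_0$
only for $C_{k_0}$.
\end{theorem}

The hypothesis differs from that of \cite{CD}, and neither theorem
contains the other. Here the curves of a section may have opposite
orientations, $\Sigma$ need not be orientable, and two thirds of the slab
carry no condition.

\begin{corollary}[Annuli in every codimension]\label{cor:annuli}
Every immersed minimal annulus spanning $\R^m\times(-1,1)$ has area at
least $A_0$, with equality only for $C_{k_0}$.
\end{corollary}

\subsection{The strategy of the proofs}

In both area bounds we project the sections onto lines. A family of closed
curves covers almost every point of its projection at least twice,
whatever its topology.

For Theorem~\ref{thm:general}, this double covering yields
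\eqref{eq:convex}, so $W'$ must grow. On the other hand, $W'$ pairs the
horizontal velocity of a point with its rank in each projection. The rank
is uniformly distributed in almost every direction. Exchanging points and
directions, as in \cite[Section~3]{ZK}, then shows that a large value of
$W'$ forces large velocities, and hence large area.

For Theorem~\ref{thm:sharp}, we rearrange each projection and obtain a
Wirtinger inequality for disconnected sections. We combine it with a
differential inequality for the variance of the sections. The latter holds
without any connectedness assumption, and it carries the estimate from the
middle third to the faces of the slab.

Several ingredients have classical models. Convexity of trimmed integrals
of harmonic functions underlies Baernstein's star function \cite{Ba}.
Wirtinger's inequality is applied to weakly connected boundaries in
\cite{LSY}. Quadratic means of harmonic maps of annuli are the main tool
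in \cite{IKO}.

Section~2 sets up coordinates and a formula for $W$.
Theorems~\ref{thm:convex}, \ref{thm:general} and \ref{thm:sharp} are
proved in Sections~3, 4 and 5, respectively.

\section{Preliminaries}

\subsection{Flux coordinates}

The components of $X$ are harmonic on $\Sigma$. The height is nonconstant
on each component of $\Sigma$, by properness and the absence of closed
minimal surfaces. It is therefore open as well as proper, and it takes
every value in $(-1,1)$. Its critical points are isolated, so its critical
values form a locally finite set.

Over an interval of regular values, $\Sigma$ is a finite union of
cylinders. On each of them, $t$ and its harmonic conjugate $s$ are
conformal coordinates, and $ds=|\nabla t|\,d\ell$ along the sections. Thus
$d\mu_t=ds/F$, and harmonic functions satisfy $u_{tt}+u_{ss}=0$.
Conformality of $X$ gives
\begin{equation}\label{eq:conformal}
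 |x_s|^2=1+|x_t|^2=|\nabla t|^{-2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:length-area}
 L(t)=F\int_{\Gamma_t}\sqrt{1+|x_t|^2}\,d\mu_t,\qquad
 |\Sigma|=\int_{-1}^1a(t)\,dt,\qquad
 a(t)=F\int_{\Gamma_t}\bigl(1+|x_t|^2\bigr)\,d\mu_t .
\end{equation}

\subsection{Crossing a critical height}

Near a critical point there is a conformal coordinate $\zeta$ with
$t=t_0+\operatorname{Re}\zeta^j$. The part of any section lying in
$\{|\zeta|<\varepsilon\}$ has length $O(\varepsilon)$, uniformly in the
height. Hence single and double arclength integrals over $\Gamma_t$ extend
continuously across critical values, provided that the integrand is
locally bounded and is continuous off the critical points. This applies to
$L$. It also applies to integrals against $ds=|\nabla t|\,d\ell$ and
against $u_t\,ds=\partial_\nu u\,d\ell$, where $\nu=\nabla t/|\nabla t|$
and $u$ is smooth.

In particular, if $\varphi$ is smooth on $\Sigma$, then
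$M(t)=\int_{\Gamma_t}\varphi\,d\mu_t$ is $C^1$. By Green's formula, $M'$
is locally absolutely continuous, and at regular values
\begin{equation}\label{eq:green}
 M'(t)=\int_{\Gamma_t}\varphi_t\,d\mu_t,\qquad
 M''(t)=\int_{\Gamma_t}(\varphi_{tt}+\varphi_{ss})\,d\mu_t .
\end{equation}

\subsection{Trimmed bodies and mean differences}

Let $m=2$, and let $\sigma$ be the uniform probability measure on
$\Sph^1$. A convex set with support function $h$ has mean width
$2\int h\,d\sigma$. For $e\in\Sph^1$ we write $u^e=\langle x,e\rangle$.

\begin{lemma}[Mean-difference formula]\label{lem:gini}
At every regular value $t$,
\begin{equation}\label{eq:gini}
 W(t)=\frac12\int_{\Sph^1}\iint_{\Gamma_t\times\Gamma_t}
 |u^e(P)-u^e(P')|\,d\mu_t(P)\,d\mu_t(P')\,d\sigma(e).
\end{equation}
\end{lemma}

\begin{proof}
Let $u^*$ be the nonincreasing rearrangement of $u^e$ on $[0,1]$ with
respect to $\mu_t$. By the bathtub principle, the support function of
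$\mathcal Z_\alpha(t)$ at $e$ is $\int_0^\alpha u^*$. Its integral over
$\alpha\in[0,1]$ is
\[
 \int_0^1u^*(\beta)\Bigl(\frac12-\beta\Bigr)d\beta
 +\frac12\int_{\Gamma_t}u^e\,d\mu_t .
\]
The first term is one quarter of the double integral in \eqref{eq:gini}.
The second is odd in $e$ and has mean zero.
\end{proof}

\section{Convexity of the mean width}

In this section and the next, $m=2$. At a regular value $t$, define the
\emph{rank} of $P\in\Gamma_t$ in the direction $e$ by
\[
 \varrho_e(P)=\int_{\Gamma_t}\sgn\bigl(u^e(P)-u^e(P')\bigr)\,d\mu_t(P')
 \in[-1,1],
\]
and put
\begin{equation}\label{eq:omega}
 \omega(t)=\int_{\Sph^1}\int_{\Gamma_t}
 \varrho_e\,\langle x_t,e\rangle\,d\mu_t\,d\sigma(e).
\end{equation}

\begin{lemma}[Growth of the rank pairing]\label{lem:growth}
The function $W$ is locally Lipschitz, with $W'=\omega$ almost everywhere.
For all regular values $t_1<t_2$,
\begin{equation}\label{eq:growth}
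 \omega(t_2)-\omega(t_1)\ge\frac{8}{\pi F^2}\int_{t_1}^{t_2}L(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Fix $e$ and write $u=u^e$. In double integrals, $\tilde u$ denotes $u$ at
the second point. Let $\rho_\varepsilon$ be a smooth, even, nonnegative,
compactly supported approximate identity on $\R$. Put
$\phi=|\cdot|*\rho_\varepsilon$, so that $\phi''=2\rho_\varepsilon$, and
define
\[
 g_\varepsilon(t)=\iint\phi(u-\tilde u)\,d\mu_t\,d\mu_t .
\]
At regular values,
\begin{equation}\label{eq:gprime}
 g_\varepsilon'(t)=2\iint\phi'(u-\tilde u)\,u_t\,d\mu_t\,d\mu_t .
\end{equation}
By Section~2.2, $g_\varepsilon$ is $C^1$ on $(-1,1)$, and
$|g_\varepsilon'|\le2L/F$ is locally bounded.

Differentiate once more at a regular value. Use $u_{tt}=-u_{ss}$ and
integrate by parts along the closed curves of $\Gamma_t$. This gives
\begin{align*}
 g_\varepsilon''(t)
 &=\iint\phi''(u-\tilde u)
 \bigl[(u_t-\tilde u_t)^2+u_s^2+\tilde u_s^2\bigr]\,d\mu_t\,d\mu_t\\
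 &\ge\frac{4}{F^2}\iint\rho_\varepsilon(u-\tilde u)\,
 |u_s|\,|\tilde u_s|\,ds\,d\tilde s\\
 &=\frac{4}{F^2}\iint_{\R^2}\rho_\varepsilon(y-\tilde y)\,
 N_t(y)\,N_t(\tilde y)\,dy\,d\tilde y,
\end{align*}
where $N_t(y)$ is the number of points of $\Gamma_t$ at which $u=y$.

Let $E=u(\Gamma_t)$. The curves of $\Gamma_t$ are closed, so every regular
value of $u|_{\Gamma_t}$ is attained an even number of times. Thus
$N_t\ge2\cdot\mathbf 1_E$ almost everywhere. Moreover,
$\rho_\varepsilon*\mathbf 1_E\to1$ almost everywhere on $E$. Therefore
\[
 \liminf_{\varepsilon\to0}g_\varepsilon''(t)
 \ge\frac{8}{F^2}\int_\R N_t(y)\,dy
 =\frac{8}{F^2}\int_{\Gamma_t}|\langle x_s,e\rangle|\,ds .
\]
Since $g_\varepsilon'$ is continuous and is smooth off a locally finite
set, $g_\varepsilon'(t_2)-g_\varepsilon'(t_1)=
\int_{t_1}^{t_2}g_\varepsilon''$. By dominated convergence,
\eqref{eq:gprime} tends to $2\int\varrho_e\langle x_t,e\rangle\,d\mu_t$.
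Fatou's lemma now yields
\[
 \Bigl[\int_{\Gamma_t}\varrho_e\langle x_t,e\rangle\,d\mu_t
 \Bigr]_{t=t_1}^{t=t_2}
 \ge\frac{4}{F^2}\int_{t_1}^{t_2}\!\int_{\Gamma_t}
 |\langle x_s,e\rangle|\,ds\,dt .
\]
Averaging over $e$, with
$\int|\langle x_s,e\rangle|\,d\sigma(e)=\frac2\pi|x_s|$, proves
\eqref{eq:growth}.

Finally, $\frac12\int g_\varepsilon\,d\sigma(e)$ converges uniformly to
$W$ by Lemma~\ref{lem:gini}. Its derivative converges to $\omega$ at
regular values and is locally bounded uniformly in $\varepsilon$. This
proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Convexity and \eqref{eq:convex} follow from Lemma~\ref{lem:growth}. For
the uniform measure on a circle of radius $R$, formula \eqref{eq:gini}
gives $W=4R/\pi^2$. On $C_k$ we have $R=k^{-1}\cosh kt$, $F=2\pi/k$ and
$L=F\cosh kt$. Both sides of \eqref{eq:convex} then equal
$4k\pi^{-2}\cosh kt$.
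\end{proof}

\section{The area bound in arbitrary topology}

Throughout this section,
\[
 p=\frac{\pi^2}{24},\qquad
 \theta(t)=\frac{12}{\pi}\,\omega(t),\qquad
 D(r)=1+p\bigl(\sqrt{1+r^2}-1\bigr).
\]

\subsection{Exchanging points and directions}

\begin{lemma}[Rank inequality]\label{lem:rank}
At every regular value $t$,
\[
 L(t)\ge F\,D\bigl(\theta(t)\bigr),\qquad
 a(t)\ge F\bigl(1+p\,\theta(t)^2\bigr).
\]
\end{lemma}

\begin{proof}
The map $x$ is an immersion on $\Gamma_t$, so the pairs with
$x(P)=x(P')$ form a $\mu_t\otimes\mu_t$-null set. By Fubini's theorem, the
law of $u^e$ under $\mu_t$ has no atoms for almost every $e$. For such
$e$, the rank $\varrho_e$ is uniformly distributed on $[-1,1]$, and
\begin{equation}\label{eq:third}
 \int_{\Gamma_t}\varrho_e^2\,d\mu_t=\frac13 .
\end{equation}

Now fix the point and let the direction vary. Put
\[
 S(P)=\int_{\Sph^1}\varrho_e(P)\,e\,d\sigma(e),\qquad
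 \lambda=\frac\pi2|S|,\qquad v=|x_t| .
\]
The bound $|\varrho_e|\le1$ gives $|S|\le2/\pi$. The Cauchy--Schwarz
inequality gives $|S|^2\le\frac12\int\varrho_e^2\,d\sigma(e)$. By
\eqref{eq:omega}, we also have $\omega=\int\langle x_t,S\rangle\,d\mu_t$.
Together with \eqref{eq:third} and Fubini's theorem, these facts yield
\begin{equation}\label{eq:lambda}
 0\le\lambda\le1,\qquad
 \int\lambda^2\,d\mu_t\le p,\qquad
 \int\lambda v\,d\mu_t\ge p\,|\theta| .
\end{equation}

Let $\Phi(r)$ be either $r^2$ or $\sqrt{1+r^2}-1$. In both cases $\Phi$ is
convex and increasing on $[0,\infty)$, $\Phi(0)=0$, and $\Phi(r)/r^2$ is
nonincreasing. Take $r=|\theta|$. Where $\lambda>0$, the tangent line of
$\Phi$ at $r$ gives
\[
 \Phi(v)\ge\lambda^2\Phi(v/\lambda)
 \ge\Phi'(r)\,\lambda v-\bigl(r\Phi'(r)-\Phi(r)\bigr)\lambda^2 .
\]
The inequality between the outer terms is trivial where $\lambda=0$. Both
$\Phi'(r)$ and $r\Phi'(r)-\Phi(r)$ are nonnegative, so \eqref{eq:lambda}
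implies
\[
 \int\Phi(v)\,d\mu_t\ge p\,r\Phi'(r)-p\bigl(r\Phi'(r)-\Phi(r)\bigr)
 =p\,\Phi(r).
\]
The lemma follows from \eqref{eq:length-area}.
\end{proof}

\subsection{Comparison with an ordinary differential equation}

Let $\Theta:\R\to\R$ solve $\Theta'=D(\Theta)$ with $\Theta(0)=0$. This
function is odd and increasing, and it is convex on $[0,\infty)$. Hence
$\Theta^2$ is even and convex.

\begin{lemma}[Area in terms of flux]\label{lem:flux}
With $\kappa=96/(\pi^2F)$,
\begin{equation}\label{eq:flux}
 |\Sigma|\ge\frac{192}{\pi^2\kappa^2}
 \int_0^\kappa\bigl(1+p\,\Theta(\tau)^2\bigr)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:growth} and \ref{lem:rank}, the function $\theta$ is
nondecreasing, and
\[
 \theta'\ge\kappa L/F\ge\kappa D(\theta)
\]
almost everywhere. Thus $H=\Theta^{-1}\circ\theta$ is nondecreasing and
$H'\ge\kappa$ almost everywhere. It follows that
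$H(t)-H(-t)\ge2\kappa t$ for almost every $t\in(0,1)$. Since $\Theta^2$ is
even and convex,
\[
 \theta(t)^2+\theta(-t)^2
 \ge2\,\Theta\Bigl(\frac{H(t)-H(-t)}2\Bigr)^2
 \ge2\,\Theta(\kappa t)^2 .
\]
Lemma~\ref{lem:rank} now gives
$|\Sigma|\ge2F\int_0^1(1+p\,\Theta(\kappa t)^2)\,dt$, which is
\eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $p>0.41$. Let $b=0.054$ and $Y(\tau)=\tau+b\tau^3$. We claim that
$Y'\le D(Y)$ for $\tau\ge0$. Put $\beta=0.3952>3b/0.41$ and $q=\tau^2$. It
suffices to check that $(1+\beta q)^2\le1+q(1+bq)^2$. This follows from
\[
 (1-2\beta)-(\beta^2-2b)q+b^2q^2
 \ge0.2096-0.0482\,q+0.002916\,q^2>0,
\]
where the last quadratic has negative discriminant. The claim gives
$\Theta\ge Y$ on $[0,\infty)$. By Lemma~\ref{lem:flux},
\[
 |\Sigma|\ge\frac{192}{\pi^2}f(\kappa),\qquad
 f(\kappa)=\frac1\kappa+0.41\Bigl(\frac\kappa3+\frac{2b}{5}\kappa^3
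 +\frac{b^2}{7}\kappa^5\Bigr).
\]
The function $f$ is convex on $(0,\infty)$, and
\[
 f'(1.9)<0,\qquad 0<f'(2)<0.0067,\qquad f(2)>0.8496 .
\]
Its minimum is therefore attained in $[1.9,2]$ and exceeds
$0.8496-0.00067>0.8489$. Since $192/\pi^2>19.45$, we get $|\Sigma|>16.5$.
Finally, $0.96\,A_0<0.96\cdot17.17<16.5$.
\end{proof}

\begin{remark}
Numerical integration puts the minimum over $\kappa$ of the right side of
\eqref{eq:flux} near $16.76$. This value is not used in the paper.
\end{remark}

\section{The sharp bound for weakly connected sections}

We now allow any $m\ge2$ and put $k=2\pi/F$.

\subsection{A Wirtinger inequality on several circles}

\begin{lemma}[Rearranged Wirtinger inequality]\label{lem:wirtinger}
Let $t$ be a regular value, and let $u$ be a real-analytic function on
$\Gamma_t$ whose range is an interval. If $\int u\,d\mu_t=0$, then
\[
 \int_{\Gamma_t}u_s^2\,d\mu_t\ge k^2\int_{\Gamma_t}u^2\,d\mu_t .
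\]
\end{lemma}

\begin{proof}
Assume that $u$ is not constant, and let $I$ be its range. It has finitely
many critical values. Let $n(y)$ be the $ds$-measure of $\{u\le y\}$. At
every regular value $y\in I$ there are at least two preimages, and
$n'(y)=\sum_{u=y}|u_s|^{-1}$. By the Cauchy--Schwarz inequality,
\[
 \sum_{u=y}|u_s|\ge\frac4{n'(y)} .
\]
Because $I$ is an interval, the nondecreasing rearrangement $u_*$ of $u$
on $[0,F]$ is continuous. It is also $C^1$ off a finite set, and hence
absolutely continuous. Therefore
\[
 \int_{\Gamma_t}u_s^2\,ds=\int_I\sum_{u=y}|u_s|\,dy
 \ge4\int_I\frac{dy}{n'(y)}=4\int_0^F(u_*')^2
 \ge\frac{4\pi^2}{F^2}\int_0^Fu_*^2 .
\]
The last step is the Poincar\'e inequality for functions of mean zero on
$[0,F]$.
\end{proof}

\subsection{The variance of the sections}

By \eqref{eq:green}, the centroid $\int x\,d\mu_t$ is an affine function
$c_0+tc_1$ of $t$, and $\int x_t\,d\mu_t=c_1$. Put
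\[
 \gamma^2=1+|c_1|^2,\qquad z=\frac{x-c_0-tc_1}{\gamma}.
\]
The map $z$ is harmonic and has mean zero on every section. By
\eqref{eq:conformal},
\[
 \int|z_t|^2\,d\mu_t=\int|z_s|^2\,d\mu_t-1,\qquad
 a(t)=F\gamma^2\int|z_s|^2\,d\mu_t .
\]
For $0\le t<1$, we average over the two heights $\pm t$ and define
\[
 R(t)^2=\frac12\sum_\pm\int|z|^2\,d\mu_{\pm t},\qquad
 B(t)=\frac12\sum_\pm\int|z_s|^2\,d\mu_{\pm t}.
\]
Then $R>0$, because $x$ is nonconstant on every section. Also $R'$ is
locally absolutely continuous, $R'(0)=0$, and
\begin{equation}\label{eq:areaB}
 |\Sigma|=2F\gamma^2\int_0^1B(t)\,dt .
\end{equation}
Formula \eqref{eq:green} and the Cauchy--Schwarz inequality give, almost
everywhere,
\begin{equation}\label{eq:variance}
 (R^2)''=4B-2,\qquad (R')^2\le B-1 .
\end{equation}

\begin{lemma}[Catenoid monotonicity]\label{lem:monotone}
Put $\psi=\arsinh R'$ and $\Lambda=R^{-1}\cosh\psi$. Then $\Lambda$ is
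nondecreasing on $[0,1)$, and almost everywhere
\[
 \psi'\ge\Lambda,\qquad B\ge\cosh^2\psi .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:variance}, $B\ge\cosh^2\psi$ and
\[
 RR''=2B-1-(R')^2\ge1+(R')^2 .
\]
The latter inequality says that $\psi'\ge\Lambda$. In particular,
$\psi\ge0$. Hence $\Lambda'=R^{-1}\sinh\psi\,(\psi'-\Lambda)\ge0$.
\end{proof}

Weak connectedness enters only in the next lemma.

\begin{lemma}[Propagation from the middle third]\label{lem:middle}
Under the hypothesis of Theorem~\ref{thm:sharp}, $\psi(t)\ge kt$ for
$0<t<1$. The inequality is strict if $kR(0)>1$.
\end{lemma}

\begin{proof}
If $kR(0)\le1$, then $\psi'\ge\Lambda(0)\ge k$ by
Lemma~\ref{lem:monotone}, and the assertion follows.

Suppose that $kR(0)>1$. Apply Lemma~\ref{lem:wirtinger} to the coordinates
of $z$ in the bases provided by weak connectedness. This gives
$B\ge k^2R^2$ almost everywhere on $(0,\frac13)$. By \eqref{eq:variance},
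the function $Q=k^2R^2-\frac12$ satisfies
\[
 Q''\ge4k^2Q\quad\text{on }(0,\tfrac13),\qquad
 Q(0)>\tfrac12,\qquad Q'(0)=0 .
\]
Thus $Q'\cosh2kt-2kQ\sinh2kt$ is nondecreasing on $[0,\frac13]$. It
follows that $Q'\ge2kQ\tanh2kt$ and $Q>\frac12\cosh2kt$ there. With
$y=kR$, these inequalities read
\begin{equation}\label{eq:band}
 \sinh\psi\ge\Bigl(y-\frac1{2y}\Bigr)\tanh2kt,\qquad y>\cosh kt,
 \qquad 0\le t\le\tfrac13 .
\end{equation}
The right side of the first inequality increases with $y$, and it equals
$\sinh kt$ when $y=\cosh kt$. Hence $\psi(t)>kt$ on $(0,\frac13]$.

For $t\ge\frac13$, Lemma~\ref{lem:monotone} bounds $\psi$ from below by
the affine function
\[
 J(t)=\psi(\tfrac13)+\Lambda(\tfrac13)\,(t-\tfrac13).
\]
We know that $J(\frac13)>k/3$, so it remains to prove that $J(1)>k$. Put
$\delta=k/3$ and define, for $y\ge\cosh\delta$,
\[
 q(y)=\Bigl(y-\frac1{2y}\Bigr)\tanh2\delta,\qquad
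 G(y)=\arsinh q(y)+\frac{2\delta}{y}\sqrt{1+q(y)^2}.
\]
By \eqref{eq:band}, $J(1)\ge G(y_1)$, where
$y_1=kR(\frac13)>\cosh\delta$. Moreover, $G(\cosh\delta)=3\delta=k$. It is
therefore enough to show that $G$ is strictly increasing. Since
$yq'\ge q\ge0$,
\begin{align*}
 y^2\sqrt{1+q^2}\;G'(y)
 &=y^2q'+2\delta\,(yqq'-1-q^2)\\
 &\ge\bigl(y^2+\tfrac12\bigr)\tanh2\delta-2\delta\\
 &\ge\tfrac12\sinh2\delta+\tanh2\delta-2\delta .
\end{align*}
The last expression is positive. Indeed, $\frac12\sinh r+\tanh r-r$
vanishes at $r=0$, and by the arithmetic--geometric mean inequality its
derivative satisfies
\[
 \tfrac14\cosh r+\tfrac14\cosh r+\frac1{\cosh^2r}-1
 \ge\frac{3}{16^{1/3}}-1>0 . \qedhere
\]
\end{proof}

\subsection{The sharp inequality and its equality case}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemmas~\ref{lem:monotone} and \ref{lem:middle} give $B\ge\cosh^2kt$ almost
everywhere. By \eqref{eq:areaB} and \eqref{eq:Ak},
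\[
 |\Sigma|\ge2F\int_0^1\cosh^2kt\,dt=\mathcal A(k)\ge A_0 .
\]

Suppose that $|\Sigma|=\mathcal A(k)$. Then $c_1=0$, $\psi(t)=kt$, and
$B=\cosh^2\psi$ almost everywhere. Lemma~\ref{lem:middle} gives
$kR(0)\le1$. Thus $k=\psi'\ge\Lambda\ge1/R(0)\ge k$, and so
$R=k^{-1}\cosh kt$.

The Cauchy--Schwarz inequality in \eqref{eq:variance} is now an equality
at almost every height. Hence $z_t=k\tanh(kt)\,z$ on almost every section,
and by continuity on every regular section. On each cylinder over an
interval of regular values, it follows that
\[
 x=c_0+\cosh(kt)\,\eta(s).
\]
Harmonicity gives $\eta''=-k^2\eta$, and \eqref{eq:conformal} becomes
\[
 |\eta'|^2\cosh^2kt=1+k^2|\eta|^2\sinh^2kt .
\]
Since this holds for an interval of values of $t$, we have $|\eta'|=1$ and
$|\eta|=1/k$. So $\eta$ traverses a circle of radius $1/k$ at unit speed.
Each component of a section then has flux a positive multiple of
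$2\pi/k=F$. There is thus only one component, and the circle is traversed
once.

Finally, $|\nabla t|=1/\cosh kt$ on a dense subset of $\Sigma$, so $t$ has
no critical points. Therefore $\Sigma$ is a single cylinder, and $X$
parametrizes $C_k$ up to an isometry of $\R^m$. The last assertion follows
because $\mathcal A$ attains its minimum only at $k_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:annuli}]
By the maximum principle, no curve of a regular section bounds a disk in
$\Sigma$, and no two of its curves bound a compact subannulus. On an
annulus, every regular section is therefore a single curve. Now apply
Theorem~\ref{thm:sharp}.
\end{proof}

\begin{remark}[What remains open]
A counterexample to Conjecture~\ref{conj} would have area between $16.5$
and $A_0<17.17$. In particular, it would be connected. Its sections would
also fail to be weakly connected for a set of heights of positive measure
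in $(-\frac13,\frac13)$. We have not excluded such a surface.
\end{remark}

\end{document}
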